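# Neural networks with redundant representation: the exact limit of noise tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dense associative memory of even order $P\ge4$ that is dual to a restricted Sejnowski machine. It stores $K$ patterns of $N$ bits as redundant tensors corrupted by Gaussian noise. Its tolerance to this noise has so far been estimated by signal-to-noise and replica symmetric arguments. We determine the tolerance for equilibrium retrieval exactly, constant included and with no ansatz, for loads ranging over $1\ll K\ll N^{P-1}$. The threshold solves a one-dimensional variational problem. Below it, at an explicit temperature, we compute the pressure and prove that every pattern has an equilibrium state and that mixtures are exponentially suppressed. Above it, no pattern is retrieved in equilibrium at any temperature. The proof rests on a hidden Nishimori line. It also shows that the known replica symmetric pressure for $P=4$ omits an extensive term.

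---

Learning machines often work with data in which each entry is mostly noise, and one would like to know how much corruption a given architecture can bear. Statistical mechanics has addressed such questions since the analysis of the Hopfield model by Amit, Gutfreund and Sompolinsky [1]. Dense associative memories (DAMs), whose neurons interact in groups of $P$, are a natural place to ask them. They hold up to order $N^{P-1}$ patterns [2,3], and part of this capacity can be exchanged for robustness.

Agliari, Alemanno, Barra, Centonze and Fachechi [4] exhibited this exchange. For $P=4$ and $K=\alpha N$ they found, at the replica symmetric (RS) level, that redundantly stored patterns survive noise of amplitude $\sqrt K$; see also [5]. Agliari and De Marzo [6] then derived the exponent of the tolerable noise for general order and load by a signal-to-noise argument. These works give neither a rigorous threshold nor a converse. More recently, infinite-dimensional variational formulas have been obtained for the pairwise Hopfield model [7] and for non-convex spin glasses [8]. They do not locate the noise threshold of a dense network.

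Here we find that threshold and prove it from both sides. The main observation is that one noisy memory, surrounded by $K-1$ others, is asymptotically equivalent to $K$ weak examples of that single memory. At one temperature the Gibbs measure is the Bayesian posterior for these examples. Nishimori lines [9] are known for teacher–student Hopfield networks [10,11], where all examples come from one teacher by construction. In the present model the patterns are independent, and the line arises from the rotation invariance of the hidden layer.

Write $P=2d$ with $d\ge2$. The machine has $d$ visible layers $\sigma^1,\dots,\sigma^d\in\{\pm1\}^N$ and $K$ Gaussian hidden units. Hidden unit $\rho$ is coupled to the layers by

$$\eta^\rho=(\xi^\rho)^{\otimes d}+\omega\,\tilde\xi^\rho .$$

The $\xi^\rho_i$ are uniform signs, the $N^d$ entries of $\tilde\xi^\rho$ are standard Gaussians, and all are independent. Integrating out the hidden units gives the DAM

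$$H(\sigma)=-\frac1{2N^{P-1}}\sum_{\rho=1}^K\big(\eta^\rho\cdot\sigma^1\otimes\dots\otimes\sigma^d\big)^2. \tag{1}$$

The layers may be *free*, as in [4], or *tied* by $\sigma^1=\dots=\sigma^d$, as in [6]. The Mattis overlaps are $m^k_\rho=\xi^\rho\cdot\sigma^k/N$ and $M_\rho=\prod_k m^k_\rho$.

Two noise parameters matter:

$$\gamma_N=\frac{\omega^2}{N^{d-1}},\qquad \kappa_N=\frac{K\omega^4}{N^{P-1}}=\frac KN\gamma_N^2. \tag{2}$$

The first measures the noise of the retrieved tensor, and the second the cross-talk from the others. We assume throughout that

$$1\ll K\ll N^{P-1},\qquad \gamma_N\to\gamma,\quad \kappa_N\to\kappa,\quad 0<\gamma+\kappa<\infty. \tag{3}$$

The effective number of layers is

- $\ell=d$ for free layers with $K\ll N^d$;
- $\ell=1$ for free layers with $K\gg N^d$, because they then lock together;
- $\ell=1$ for tied layers, at every load in (3).

Let $E_N=-\mathbb EH(\sigma)$ for a tied configuration; this does not depend on the configuration. At temperature $T=1/\beta$, the pressure is $A_N=N^{-1}\ln\sum_\sigma e^{-\beta(H+E_N)}$.

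With $z$ a standard Gaussian, set

$$\psi(r)=\mathbb E\ln\cosh(r+\sqrt r z)-\frac r2,\qquad I(q)=\sup_{r\ge0}\Big[\frac{rq}2-\psi(r)\Big],\qquad f(Q)=\frac12\int_0^Q\frac{s\,ds}{\kappa+\gamma s}.$$

Retrieval is governed by the nonnegative number

$$\boxed{\ \Delta(\gamma,\kappa)=\max_{0\le q\le1}\big[f(q^d)-\ell\,I(q)\big].\ } \tag{4}$$

Our first result (Theorem 1, Appendix C) is that at the temperature $T_*=\gamma+\kappa$,

$$A_N\to A_0+\Delta,\qquad A_0=\ell\ln2+\frac12\int_0^1\frac{\kappa s\,ds}{(\kappa+\gamma s)^2}. \tag{5}$$

If $\Delta>0$, the Gibbs measure is carried, up to an exponentially small mass, by configurations that retrieve exactly one pattern. Each of the $K$ patterns has a state that attains the full pressure, with $|M_\rho|\approx q_*^d$. Here $q_*$ is the largest maximizer in (4), and it solves

$$q=\mathbb E\tanh(r+\sqrt r z),\qquad r=\frac d\ell\,\frac{q^{P-1}}{\kappa+\gamma q^d}. \tag{6}$$

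Our second result (Theorem 2, Appendix D) is the converse. If $\Delta$ vanishes, and still vanishes when $\omega$ is slightly reduced, then all Mattis overlaps vanish in equilibrium at every temperature.

Since $\Delta$ is nonincreasing in both arguments, the tolerance is the following amplitude $\omega_c$.

| Load | $\omega_c$ | Constant |
|---|---|---|
| $1\ll K\ll N$ | $(\gamma_c(0)N^{d-1})^{1/2}$ | $\gamma_c(0)=\sup_{0<q\le1} q^d/(2\ell I(q))$ |
| $K\sim\alpha N$ | $(\gamma_c(\alpha)N^{d-1})^{1/2}$ | $\gamma_c(\alpha)=\sup\{\gamma:\Delta(\gamma,\alpha\gamma^2)>0\}$ |
| $N\ll K\ll N^{P-1}$ | $(\kappa_cN^{P-1}/K)^{1/4}$ | $\kappa_c=\sup_{0<q\le1} q^P/(4\ell I(q))$ |

If $\omega/\omega_c$ has a limit in $(0,1)$, all patterns are retrieved at $T_*$. If the limit is in $(1,\infty)$, none is retrieved at any temperature. The exponents agree with those predicted in [6]. For the two-layer machine of [4] with $1\ll K\ll N$, the tolerance is exactly $\omega_c=\sqrt N$. For free layers, locking raises the constant in $\omega_c$ by a factor $d^{1/4}$ when $K$ passes $N^d$.

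The setting of [4] is $d=\ell=2$ and $\omega^2=K=\alpha N$, so $\gamma=\alpha$ and $\kappa=\alpha^3$. Its critical load $\alpha_c$ is therefore the supremum of the $\alpha$ for which

$$\max_{0\le q\le1}\Big[\frac{q^2}{\alpha}-\alpha\ln\Big(1+\frac{q^2}{\alpha^2}\Big)-4I(q)\Big]>0. \tag{7}$$

The derivation in [4] discards the noise of the retrieved tensor. That noise is negligible at a fixed configuration, but the neurons adapt to it, and it contributes to the pressure at order $N$. Appendix E shows that the retrieval branch of [4] differs from the true pressure.

In conclusion, the network retrieves in equilibrium up to the detection threshold of a spiked tensor problem, whose relative entropy is $N\Delta+o(N)$, and no further. We do not determine the metastable retrieval region or the pressure at general temperature. Nor do we prove that $q_*^d$ is the only equilibrium value of the retrieved overlap. The crossover $K\asymp N^d$ for free layers, and the saturated regime $K\asymp N^{P-1}$, where the tolerable noise is expected to be bounded, are not treated.

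## Appendix A: Uniform signal-to-noise analysis

We first reduce the network to one that stores a single tensor.

The limit $N\to\infty$ is always taken first, and "w.h.p." means with probability tending to one. Unless stated otherwise, constants $C$ do not depend on $N$ or on the small parameters $\varepsilon,\delta,\mu$. Assumption (3) implies

$$\gamma_N^2K\to\infty,\qquad \gamma_NK\to\infty,\qquad \gamma_NKN^{-d}=(\kappa_NK/N^{P-1})^{1/2}\to0. \tag{A1}$$

**Definition 1.** Let $x(\sigma)=N^{-d/2}\sigma^1\otimes\dots\otimes\sigma^d$ and $x_\rho=N^{-d/2}(\xi^\rho)^{\otimes d}$, so that $M_\rho=x_\rho\cdot x(\sigma)$. Let $G$ be the $K\times N^d$ matrix with rows $\tilde\xi^\rho$, and let $g(\sigma)=Gx(\sigma)$. With $M=(M_\rho)_{\rho\le K}$,

$$H=-\tfrac12\big|\sqrt{\gamma_N}\,g+\sqrt N\,M\big|^2 .$$

Put $w(\sigma)=\mathbb E|M(\sigma)|^2\le CKN^{-d}$ and $\hat H=H-\mathbb EH=H+\gamma_NK/2+Nw/2$.

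**Definition 2.** For $a\in\mathbb R^K$, either a unit vector or zero, put $X_a=\sum_\rho a_\rho x_\rho$ and

$$H_a=-\tfrac12\big|\sqrt{\gamma_N}\,g+\sqrt N\,(a\cdot M)\,a\big|^2+\tfrac12\gamma_NK,\qquad Z_a=\sum_\sigma e^{-\beta H_a}.$$

In particular $H_0$ is a network of pure noise, independent of the patterns.

Fix a small $\varepsilon>0$ and an integer $n>2d/\varepsilon^2$. Call $\rho$ *condensed* at $\sigma$ if $\max_k|m^k_\rho|>\varepsilon$. Choose a finite $\varepsilon$-net of the unit sphere of $\mathbb R^n$ containing the coordinate vectors. Place a copy of it on every set $J$ of $n$ pattern indices, and call the union $\mathcal A$. Its size is polynomial in $N$. Define

$$D_a(\sigma)=\max_{b\in\mathcal A}(b\cdot M)^2-(a\cdot M)^2,$$

and let $a(\sigma)\in\mathcal A$ attain the maximum.

*Condensed patterns.* By Hoeffding's inequality and a union bound, w.h.p.

$$\text{for every }J,\text{ the empirical law of }(\xi_i^\rho)_{\rho\in J}\text{ is within }N^{-1/3}\text{ of uniform in total variation.} \tag{A2}$$

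The Gram matrices of $(\xi^\rho/\sqrt N)_{\rho\in J}$ and of $(x_\rho)_{\rho\in J}$ are then $\mathrm{Id}+o(1)$. Hence $|X_a|\to1$ uniformly on $\mathcal A$, and for all $\sigma$,

$$\sum_{\rho\in J}\sum_k(m_\rho^k)^2\le2d,\qquad \sum_{\rho\in J}M_\rho^2\le2.$$

So fewer than $n$ patterns are condensed. The other members of any $J$ contribute at most $2d\varepsilon^2$ to $\sum_JM_\rho^2$, because $d\ge2$. The net property gives

$$\max_{b\in\mathcal A}(b\cdot M)^2=\max_J\sum_{\rho\in J}M_\rho^2+O(\varepsilon^2)=\sum_{\rho\ \rm condensed}M_\rho^2+O(\varepsilon^2). \tag{A3}$$

*Non-condensed patterns.* Fix $\sigma$. Let $U_\rho=NM_\rho^2\,\mathbf 1\{\rho\text{ not condensed}\}$ and $B_\rho=N\max_k(m^k_\rho)^2$. Then

$$U_\rho\le\min(\varepsilon^2B_\rho,\;N^{1-d}B_\rho^d),\qquad \mathbb P(B_\rho>s)\le2d\,e^{-s/2}.$$

For $|t|=1/(4\varepsilon^2)$ it follows that

$$\ln\mathbb Ee^{t(U_\rho-\mathbb EU_\rho)}\le\tfrac12t^2\,\mathbb E\big[U_\rho^2e^{|t|U_\rho}\big]\le Ct^2N^{2-2d}.$$

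The $U_\rho$ are independent and $KN^{2-2d}=o(N)$. The truncation changes the mean by an exponentially small amount. Chernoff's inequality and a union bound over the $2^{dN}$ configurations give, w.h.p. and for all $\sigma$,

$$\sum_{\rho\ \rm not\ condensed}M_\rho^2=w(\sigma)+O(\varepsilon^2). \tag{A4}$$

*Gaussian terms.* Let $V_a=M-(a\cdot M)a$. By (A3) and (A4), $|V_a|^2=w+D_a+O(\varepsilon^2)$. Expanding the square,

$$H_a-\hat H=\sqrt{\gamma_NN}\;g\cdot V_a+\tfrac N2\big(|V_a|^2-w\big).$$

Given the patterns, $g\cdot V_a$ is Gaussian with variance $|V_a|^2$. Thus w.h.p. $|g\cdot V_a|\le C\sqrt N|V_a|$ for all $\sigma$ and $a$. By (A1), $\gamma_Nw\to0$.

The same union bound, taken also over pairs $\sigma,\sigma'$, gives $|a\cdot g|\le C\sqrt N$ and $|a\cdot(g-g')|\le C\sqrt N|x-x'|$. Next, $|g|^2-|g'|^2=G(x-x')\cdot G(x+x')$, and the two factors are independent because $x-x'\perp x+x'$. Bernstein's inequality bounds this difference uniformly by $C(\sqrt{KN}+N)|x-x'|$. It bounds $\big||g|^2-K\big|$ by $C(\sqrt{KN}+N)$. Since $\gamma_N(\sqrt{KN}+N)=O(N)$, we have proved:

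**Lemma 1.** *W.h.p., for all $\sigma,\sigma'$ and $a\in\mathcal A\cup\{0\}$,*

$$|\hat H-H_a|\le CN\big(\varepsilon+\sqrt{D_a}\big), \tag{A5}$$

$$|a\cdot g|\le C\sqrt N,\qquad |H_a|\le CN,\qquad |H_a(\sigma)-H_a(\sigma')|\le CN|x(\sigma)-x(\sigma')|. \tag{A6}$$

The exceptional probability decays faster than any power of $N$, while $\max|H|$ has polynomially bounded moments. So convergence of $A_N$ in probability implies convergence in mean.

**Remark 1 (concentration).** Fix patterns satisfying (A2), and consider $\ln Z_a$, possibly restricted to a set of configurations that does not depend on $G$. The convex set $\{G:\max_\sigma|g|\le\sqrt K+C\sqrt N\}$ has probability at least $1-e^{-N}$. On it, the gradient of $\ln Z_a$ has norm at most $C(\gamma_N\sqrt K+\sqrt N)\le C\sqrt N$.

Apply Gaussian concentration to a Lipschitz extension. It shows that deviations of size $\delta N$ from the median have exponentially small probability. Hence a bound on $N^{-1}\ln Z_a$ that holds in probability, along every sequence of such patterns and of $a\in\mathcal A$, holds w.h.p. for all $a\in\mathcal A$ at once.

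**Remark 2 (locking).** Let $\bar w$ be the value of $w$ on tied configurations, so that $H+E_N=\hat H+N(\bar w-w)/2$. The last term is zero for tied layers and $o(N)$ when $K\ll N^d$.

Suppose now that the layers are free and $K\gg N^d$. With $s_k=\xi^1\cdot\sigma^k/\sqrt N$,

$$\bar w-w=KN^{-d}\,\mathbb E\Big[\frac1d\sum_ks_k^{2d}-\prod_ks_k^2\Big].$$

The bracket is nonnegative, and vanishes only if all $|s_k|$ agree. Call $\sigma$ *locked* if each $\sigma^k$ is within Hamming distance $\delta N$ of $\pm\sigma^1$.

On unlocked configurations the expectation is bounded below by some $c_\delta>0$ for large $N$. Otherwise the central limit theorem and Fatou's lemma would give jointly Gaussian standard variables with $|s_1|=|s_k|$ almost surely and correlation at most $1-2\delta$ in absolute value, which is impossible. Since $|\hat H|\le CN$, unlocked configurations have superexponentially small Gibbs mass.

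Map a locked $\sigma$ to $\bar\sigma=(\sigma^1,\dots,\sigma^1)$. Each $\bar\sigma$ has at most $e^{CN\sqrt\delta}$ preimages, and $x(\sigma)$ is within $C\sqrt\delta$ of $\pm x(\bar\sigma)$. Lemma 1 with $a=a(\bar\sigma)$ gives

$$|\hat H(\sigma)-\hat H(\bar\sigma)|\le CN(\varepsilon+\delta^{1/4}).$$

Thus a pressure constrained on the $|M_\rho|$ or $|m_\rho^k|$ is at least the tied one. Up to an arbitrarily small error, it is at most the tied one with slightly relaxed constraints. The results below therefore pass from tied layers to this case.

From now on we work with $\hat H$ on $2^{\ell N}$ configurations, where $\ell=d$ (free) or $\ell=1$ (tied).

## Appendix B: Evaluation of the relative entropy

Write $\mathrm{KL}(Y)$ for the relative entropy of the law of $Y$ with respect to the standard Gaussian law.

For a uniform sign $s$, one has $\psi(r)=\mathrm{KL}(\sqrt r s+z)$. The function $2\psi'(r)=\mathbb E\tanh(r+\sqrt rz)$ increases strictly from $0$ to $1$, is at most $r$, and is asymptotic to $r$ at $0$. Consequently $I$ is convex and continuous on $[0,1]$, and infinite for $q>1$. Moreover $I(q)\ge q^2/4$, with asymptotic equality at $0$, and $I(1)=\ln2$.

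**Definition 3.** Let $X$ be a unit vector, uniform on an orbit of a finite group of linear isometries. Let $u\in\mathbb R^K$, $G$ and $W$ be independent standard Gaussian arrays. With $\theta=\gamma_N/\kappa_N=N/(\gamma_NK)$, set

$$Y=\sqrt\theta\,u\otimes X+G, \tag{B1}$$

$$\mathcal D_N(r)=N^{-1}\mathrm{KL}\big(Y,\ \sqrt{rN}X+W\big),\qquad \Psi_N(r)=N^{-1}\mathrm{KL}\big(\sqrt{rN}X+W\big).$$

We first express $\mathcal D_N$ through $\Psi_N$. The method is the adaptive interpolation of Barbier and Macris [12], applied one layer at a time as in [13]. We give the details because $K/N$ may tend to $0$ or $\infty$.

**Definition 4.** For $t\in[0,1]$, bounded $r\ge0$ and $R\in[0,2]$, let $F(t,r,R)$ be $N^{-1}\mathrm{KL}$ of the data

$$\sqrt{(1-t)\theta}\,u\otimes X+G,\qquad \sqrt{rN}X+W,\qquad \sqrt{\theta R}\,u+W',$$

where $W'$ is an independent standard Gaussian vector. Brackets $\langle\cdot\rangle$ average over a posterior sample $(u',X')$. The overlaps are $Q=X\cdot X'$ and $p=\theta\,u\cdot u'/N$.

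Gaussian integration by parts and Bayes' rule (the Nishimori identity) give

$$\partial_tF=-\tfrac12\mathbb E\langle pQ\rangle,\qquad \partial_rF=\tfrac12\mathbb E\langle Q\rangle,\qquad \partial_RF=\tfrac12\mathbb E\langle p\rangle. \tag{B2}$$

At $t=1$ the channels decouple, and $F(1,r,R)=\Psi_N(r)+f_N(R)$, where

$$f_N(R)=\frac K{2N}\big[\theta R-\ln(1+\theta R)\big]=\frac12\int_0^R\frac{s\,ds}{\kappa_N+\gamma_Ns}.$$

The $f_N$ are convex and uniformly Lipschitz on $[0,2]$, and they converge uniformly to $f$.

*The hidden overlap is bounded.* The quantity $\mathbb E\langle(u\cdot u')^2\rangle=\mathbb E\big|\mathbb E[uu^\top\mid\text{data}]\big|^2$ can only increase if $X$ is revealed. Once $X$ is revealed, the pairs $(u_\rho,u'_\rho)$ are independent Gaussian pairs with correlation $\varrho\le3\theta/(1+\theta)$. By (A1),

$$\mathbb E\langle p^2\rangle\le\frac{\theta^2}{N^2}\big(K^2\varrho^2+2K\big)\le\frac9{(\gamma_N+\kappa_N)^2}+\frac2{\gamma_N^2K}\le C. \tag{B3}$$

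*The log-likelihood ratio concentrates.* By transitivity, its law given $X$ does not depend on $X$. By (B3), its gradient in $(G,W,W')$ has mean square at most $CN$. Its gradient in $u$ is $\theta\langle((1-t)Q+R)u'\rangle$, which has mean square at most $C\theta N$. The Gaussian Poincaré inequality gives

$$\operatorname{Var}(\text{log-likelihood ratio})\le C(1+\theta)N=o(N^2). \tag{B4}$$

*The visible overlap concentrates.* Put $r=h^2$. The $h$-derivative of the posterior exponent is $N\mathcal L$, where $\mathcal L=2hQ-h+W\cdot X'/\sqrt N$. With variances and covariances taken under $\mathbb E\langle\cdot\rangle$, integration by parts gives

$$\operatorname{Cov}(Q,\mathcal L)=h\big(2\mathbb E\langle Q^2\rangle-\mathbb E[\langle Q\rangle^2]-(\mathbb E\langle Q\rangle)^2\big)\ge h\operatorname{Var}Q .$$

Hence $h^2\operatorname{Var}Q\le\operatorname{Var}\mathcal L$.

Let $\Phi(h)$ be $2h^2$ plus $N^{-1}$ times the log-likelihood ratio. Then $\Phi''\ge N\langle(\mathcal L-\langle\mathcal L\rangle)^2\rangle$, and $\mathbb E\Phi'$ is bounded. So the thermal part of $\operatorname{Var}\mathcal L$ integrates in $h$ to $O(1/N)$.

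The remaining part is $\operatorname{Var}\Phi'$. By convexity, for small $s>0$,

$$|\Phi'-\mathbb E\Phi'|(h)\le\frac1s\sum_{j=-1}^1|\Phi-\mathbb E\Phi|(h+js)+\mathbb E\Phi'(h+s)-\mathbb E\Phi'(h-s).$$

By (B4), the integrated mean square of this bound is $o(1)/s^2+O(s)$. Thus for $0<r_1<r_2$, uniformly in $t$ and $R$,

$$\int_{r_1}^{r_2}\operatorname{Var}Q\;dr\to0. \tag{B5}$$

*Interpolation.* Fix $r_0\ge0$ and write $\bar Q=\mathbb E\langle Q\rangle\in[0,1]$. Start $(r,R)$ uniformly in $[r_0+\delta,r_0+2\delta]\times[\delta,2\delta]$. Let $\dot R=\bar Q$, and take either $\dot r$ constant or $\dot r=2f_N'(\bar Q)$.

Since $\bar Q=\mathbb E|\mathbb E[X\mid\text{data}]|^2$ increases with $r$ and $R$, both vector fields have nonnegative divergence. By Liouville's formula, their flows have Jacobian at least one. So (B3) and (B5) allow us to replace $\mathbb E\langle pQ\rangle$ by $\mathbb E\langle p\rangle\bar Q$, on average over the starting point. Integrating (B2), we obtain on this average

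$$\mathcal D_N(r_0)=\Psi_N\Big(r_0+\int_0^1\dot r\,dt\Big)+f_N\Big(\int_0^1\bar Q\,dt\Big)-\frac12\int_0^1\dot r\,\bar Q\,dt+O(\delta)+o(1).$$

Let $f_N^*(r)=\max_{0\le Q\le1}[rQ/2-f_N(Q)]$. The choice $\dot r=r$ bounds the right side below by $\Psi_N(r_0+r)-f_N^*(r)$, up to the errors. For the other choice, Jensen's inequality for the convex functions $\Psi_N$ and $f_N$ bounds it above by $\int_0^1[\Psi_N(r_0+\dot r)-f_N^*(\dot r)]\,dt$. Letting $\delta\to0$,

$$\mathcal D_N(r_0)=\max_{0\le r\le2/(\gamma+\kappa)}\big[\Psi_N(r_0+r)-f_N^*(r)\big]+o(1). \tag{B6}$$

*The priors that arise from the network.* Let $\Gamma$ be the group of signed permutations of the sites, acting separately on each of the $\ell$ independent layers. Fix patterns satisfying (A2), and take $X$ uniform on the $\Gamma$-orbit of $X_a/|X_a|$, with $a\in\mathcal A$. The net is finite, so we may assume that the $n$ coefficients of $a$ do not depend on $N$.

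We use the following theorem of Chen, Mourrat and Xia [14, Theorem 1.1], specialized to independent rows of signs. Let $S_1,\dots,S_N$ be independent and uniform on $\{\pm1\}^j$. Fix $\mathsf A\in(\mathbb R^j)^{\otimes d}$, and put $X^{\rm iid}_{i_1\dots i_d}=N^{-d/2}\mathsf A\cdot S_{i_1}\otimes\dots\otimes S_{i_d}$. Then

$$N^{-1}\mathrm{KL}\big(\sqrt{rN}X^{\rm iid}+W\big)\to\sup_{\mathbf Q\succeq0}\Big[\frac r2\,\mathcal E(\mathbf Q)-\mathcal I(\mathbf Q)\Big], \tag{B7}$$

where, with $\mathbf z$ standard Gaussian in $\mathbb R^j$,

$$\mathcal E(\mathbf Q)=\mathsf A\cdot\mathbf Q^{\otimes d}\mathsf A,\qquad \mathcal I(\mathbf Q)=\sup_{\Lambda\succeq0}\Big[\tfrac12\operatorname{tr}\Lambda\mathbf Q-\mathrm{KL}\big(\sqrt\Lambda S_1+\mathbf z\big)\Big].$$

Take $j=\ell n$ and $\mathsf A=\sum_\rho a_\rho\,e_{1\rho}\otimes\dots\otimes e_{d\rho}$, with all layer indices identified when $\ell=1$. If $Q_k$ denotes the $n\times n$ diagonal block of $\mathbf Q$ for layer $k$, then

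$$\mathcal E(\mathbf Q)=a^\top(Q_1\circ\dots\circ Q_d)\,a,$$

where $\circ$ is the entrywise product.

By (A2), the independent rows in each layer can be reordered to match the patterns at all but $o(N)$ sites on average. Applying the same uniform element of $\Gamma$ to both arrays gives a coupling with $\mathbb E|X-X^{\rm iid}|\to0$. Both log-likelihood ratios are $C_n\sqrt N$-Lipschitz in the observation. By Gibbs' inequality, the two relative entropies then differ by $o(N)$; this is the continuity argument of [15]. Hence (B7) is also the limit of $\Psi_N$.

*Pure states dominate.* Let $q_k$ be the largest eigenvalue of $Q_k$. We claim that

$$\mathcal I(\mathbf Q)\ge\sum_{k=1}^\ell\max\Big\{I(q_k),\ \sum_\rho I(Q_k^{\rho\rho})\Big\}. \tag{B8}$$

Restrict $\Lambda$ to be block diagonal. A block that is itself diagonal gives the second entry of the maximum.

For the first entry, use the block $r\,vv^\top$, where $v$ is a top unit eigenvector of $Q_k$. The informative part of the output is $\sum_\rho v_\rho(\sqrt r s_\rho+z_\rho)$, with independent signs $s_\rho$. It has the same variance as $\sqrt rs+z$. By the entropy power inequality [16], its differential entropy is at least as large. Its relative entropy is therefore at most $\psi(r)$, which proves (B8). Information inequalities are used for a related rank reduction in [17].

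In particular, $q_k\le1$ whenever $\mathcal I$ is finite. Since $Q_k\preceq q_k\,\mathrm{Id}$, Schur's product theorem gives

$$0\le\mathcal E(\mathbf Q)\le q_2\cdots q_d\sum_\rho a_\rho^2\,Q_1^{\rho\rho}\le q_1\cdots q_d\le1. \tag{B9}$$

Combining (B6) and (B7) with convex duality for $f$,

$$\lim\mathcal D_N(r_0)=\sup_{\mathbf Q}\Big[f(\mathcal E)+\frac{r_0}2\mathcal E-\mathcal I\Big]\le\Delta_{r_0}:=\max_{0\le q\le1}\Big[f(q^d)+\frac{r_0}2q^d-\ell I(q)\Big].$$

For the inequality, replace the $q_k$ by their mean. This increases their product and decreases $\sum_kI(q_k)$.

If $a$ is a coordinate vector, equality holds. Indeed, we may then take $n=1$ and $\mathbf Q=q\,\mathrm{Id}_\ell$. The mutual information between independent inputs and an output is at most the sum of the informations carried by each input given the others. Hence $\mathrm{KL}(\sqrt\Lambda S_1+\mathbf z)\ge\sum_k\psi(\Lambda_{kk})$, and so $\mathcal I(q\,\mathrm{Id}_\ell)\le\ell I(q)$.

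Finally, call $a$ *$\delta$-mixed* if $\max_\rho a_\rho^2\le1-\delta$. Let $s_1\ge s_2$ be the two largest diagonal entries of $Q_1$. For such $a$, (B8) and (B9) bound $f(\mathcal E)-\mathcal I$ by

$$f\big(((1-\delta)s_1+\delta s_2)\,q_2\cdots q_d\big)-\max\{I(q_1),\,I(s_1)+I(s_2)\}-\sum_{k=2}^\ell I(q_k).$$

This is a continuous function on the compact set $0\le s_2\le s_1\le q_1$, $q_k\in[0,1]$. It does not involve $n$, and it is at most $\Delta$. If $\Delta>0$, equality would force all $q_k>0$ and $s_1=s_2=q_1$. But then the maximum equals $2I(q_1)>I(q_1)$, so equality is impossible. We have proved:

**Lemma 2.** *For $a\in\mathcal A$, $\limsup\mathcal D_N(0)\le\Delta$. For a coordinate vector, $\mathcal D_N(r)\to\Delta_r$ for all $r\ge0$. If $\Delta>0$ and $a$ is $\delta$-mixed, then $\limsup\mathcal D_N(0)\le\Delta-\chi(\delta)$, where $\chi(\delta)>0$ is independent of $n$ and $\varepsilon$.*

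## Appendix C: Exact evaluation of the quenched pressure

We now identify the network at $T_*$ with the inference problem of Appendix B.

By Definition 2,

$$-H_a=\frac{\gamma_N}2|Y_ax(\sigma)|^2-\frac{\gamma_NK}2,\qquad Y_a=G+\sqrt{\theta K}\;a\otimes X_a.$$

Rotating the $K$ rows of $Y_a$ leaves every energy unchanged. Acting on its columns by $\Gamma$ only relabels the configurations. Apply a uniform random transformation of each kind. Then $a$ becomes $u/|u|$, and $Y_a$ becomes the matrix (B1) with its spike multiplied by $\sqrt K|X_a|/|u|$. This factor tends to one in probability. By (A6), dropping it changes the energies by $o(N)$, uniformly in $\sigma$.

For a coordinate vector $a$, the prior of $X$ is the law of $x(\sigma)$ with $\sigma$ uniform. Integrating out $u$, the likelihood ratio of (B1) is then

$$L(Y)=2^{-\ell N}(1+\theta)^{-K/2}\sum_\sigma\exp\Big(\frac{\theta}{2(1+\theta)}|Yx(\sigma)|^2\Big). \tag{C1}$$

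Now $\theta/(1+\theta)=\gamma_N/(\gamma_N+\kappa_N)$. So the sum in (C1) is a partition function at temperature $\gamma_N+\kappa_N$. This is the Nishimori line. By (A6) we may replace that temperature by $T_*$. The prefactors contribute

$$\ell\ln2+\frac K{2N}\Big[\ln(1+\theta)-\frac\theta{1+\theta}\Big]\to A_0.$$

Thus, under this coupling, $N^{-1}\ln Z_a=A_0+N^{-1}\ln L(Y)+o(1)$ in probability.

For general $a$, the true likelihood ratio $L_a$ of $Y$ may differ from $L$. However, $L/L_a$ has mean one under the law of $Y$, so $\ln L\le\ln L_a+o(N)$ w.h.p. By (B4), $N^{-1}\ln L_a=\mathcal D_N(0)+o(1)$ in probability. Lemma 2 and Remark 1 now give, w.h.p. and simultaneously,

$$\frac1N\ln Z_a\le A_0+o(1)+\begin{cases}\Delta&a\in\mathcal A,\\ \Delta-\chi(\delta)&a\ \text{is }\delta\text{-mixed and }\Delta>0,\\ 0&a=0.\end{cases} \tag{C2}$$

The last case is Markov's inequality applied to $\mathbb EL(G)=1$.

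*Upper bound.* Split the configurations according to $a(\sigma)$. There are polynomially many classes, so (A5) and (C2) give $A_N\le A_0+\Delta+C\varepsilon+o(1)$.

*Lower bound.* Take $a=e_\rho$. The convex function $r\mapsto\Delta_r$ has right derivative $q_*^d/2$ at $0$. The convex functions $\mathcal D_N$ converge to it and have derivative $\mathbb E\langle Q\rangle/2$. So for small $r_0$ and large $N$,

$$|\mathbb E\langle Q\rangle-q_*^d|\le\delta/2\qquad\text{for all }r\in[r_0,2r_0].$$

By (B5) at $t=R=0$, we can choose $r=r_N$ in this interval with $\operatorname{Var}Q\to0$. Then w.h.p. at least half of the posterior weight satisfies $|Q-q_*^d|\le\delta$.

The extra channel changes each log-weight by at most $C\sqrt{r_0}\,N$, w.h.p. We remove it and let $r_0\to0$. After undoing the relabelling, $Q$ is $M_\rho$. By Remark 1, w.h.p. for all $\rho$,

$$\frac1N\ln\sum_{\sigma:\,|M_\rho-q_*^d|\le\delta}e^{-\beta H_{e_\rho}}\ge A_0+\Delta-o(1). \tag{C3}$$

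The weights in (C3) are independent of the other patterns. Hence the expected fraction of this sum on which another pattern is condensed is at most $2dKe^{-\varepsilon^2N/2}$. W.h.p. this fraction is below one half for every $\rho$.

On the remaining configurations, $D_{e_\rho}\le C\varepsilon^2$ by (A3), and all other overlaps are at most $\varepsilon$. There (A5) replaces $H_{e_\rho}$ by $\hat H$ at a cost $C\varepsilon N$. Since $\varepsilon$ is arbitrary, this proves (5), and shows that each pattern attains the limit.

*Mixtures are suppressed.* Assume $\Delta>0$ and fix $\delta_1>0$. By (C2), the configurations with $\delta_1$-mixed $a(\sigma)$ have exponentially small Gibbs mass once $C\varepsilon<\chi(\delta_1)$. This choice is possible because $\chi$ does not depend on $\varepsilon$.

For any other $\sigma$, some index $\rho$ has $a(\sigma)_\rho^2>1-\delta_1$, and so

$$D_0=(a(\sigma)\cdot M)^2\le M_\rho^2+C\sqrt{\delta_1}. \tag{C4}$$

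By (A3), $D_0\ge M_\rho^2+M_{\rho'}^2-C\varepsilon^2$ for every $\rho'\ne\rho$. Hence $M_{\rho'}^2\le C(\sqrt{\delta_1}+\varepsilon^2)$, which can be made arbitrarily small.

*One pattern is retrieved.* If in addition $|M_\rho|<\mu$, then (C4) and (A5) give $|\hat H-H_0|\le CN(\varepsilon+\mu+\delta_1^{1/4})$. By the last case of (C2), these configurations have pressure strictly below $A_0+\Delta$ when $\mu,\delta_1,\varepsilon$ are small.

Writing $\mathcal G$ for the Gibbs measure of (1), we have reached the first main result.

**Theorem 1.** *Assume (3), with $\ell$ as in the main text, and let $T=\gamma+\kappa$. Then $A_N\to A_0+\Delta$ in probability and in mean. If $\Delta>0$, there is $\mu\in(0,q_*^d/2)$ such that the following holds for every $\delta\in(0,\mu/2)$. Let*

$$\Omega_\rho=\Big\{|M_\rho|\ge\mu,\ \max_{\rho'\ne\rho}|M_{\rho'}|\le\delta\Big\}.$$

*Then for some $c>0$, w.h.p.,*

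$$\mathcal G\Big(\bigcup_\rho\Omega_\rho\Big)\ge1-e^{-cN},\qquad \min_{\rho\le K}\mathcal G\big(\Omega_\rho\cap\{|M_\rho-q_*^d|\le\delta\}\big)\ge e^{-o(N)}.$$

When $\Delta>0$ the maximizer $q_*$ is interior, since $I'(q)\to\infty$ as $q\to1$. Equation (6) is its stationarity condition, because $I'(q)=r/2$ when $q=2\psi'(r)$.

**Remark 3 (lifetime).** Consider any dynamics that preserves $\mathcal G$ and flips $o(N)$ neurons per step. Start it from $\mathcal G$ conditioned on $\Omega_\rho$. To leave $\Omega_\rho$ it must visit the complement of $\bigcup_{\rho'}\Omega_{\rho'}$. At each step this has probability at most $e^{-cN+o(N)}$. So each memory persists for $e^{cN/2}$ steps w.h.p.

## Appendix D: Exact boundaries of the phase diagram

Fix any $\beta\in(0,\infty)$, and suppose that $\Delta(\gamma/\lambda^2,\kappa/\lambda^4)=0$ for some $\lambda>1$.

Define $H_a^\lambda$ and $Z_a^\lambda$ by multiplying the signal $a\cdot M$ in Definition 2 by $\lambda$. The rotation of Appendix C maps this network to (B1) with $\theta$ replaced by $\lambda^2\theta$. By Lemma 2, its relative entropy is $o(N)$.

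For probability measures $\mathbb P$ and $\mathbb P_0$ with relative entropy $\mathrm{KL}$, every event $E$ satisfies

$$\mathbb P(E)\le\frac{\mathrm{KL}+\ln2}{\ln(1/\mathbb P_0(E))}. \tag{D1}$$

Take $\mathbb P_0$ to be the law of pure noise. Let $E$ be the event that the log-partition function deviates by $\delta N$ from its median under $\mathbb P_0$. By Remark 1, $\mathbb P_0(E)$ is exponentially small, so $\mathbb P(E)\to0$. Remark 1 applies equally to $Z_a^\lambda$. Hence w.h.p., for all $a\in\mathcal A$,

$$\ln Z_a^\lambda=\ln Z_0+o(N). \tag{D2}$$

Expanding the squares gives the identity

$$H_a=\Big(1-\frac1\lambda\Big)H_0+\frac1\lambda H_a^\lambda+\frac{\lambda-1}2N(a\cdot M)^2.$$

By Hölder's inequality and (D2),

$$\sum_{\sigma:\,|a\cdot M|\ge\delta}e^{-\beta H_a}\le Z_0\,e^{-\beta(\lambda-1)\delta^2N/2+o(N)}. \tag{D3}$$

Since $H_0$ is independent of the patterns, Hoeffding's and Markov's inequalities show, for each fixed $\mu>0$, that w.h.p.

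$$\sum_{\sigma:\,\max_{\rho,k}|m_\rho^k|>\mu}e^{-\beta H_0}\le Z_0\,e^{-\mu^2N/3}. \tag{D4}$$

Taking $\mu=\varepsilon$ in (D4) and using (A3) and (A5), we get $\sum_\sigma e^{-\beta\hat H}\ge Z_0e^{-C\varepsilon N}$.

Now fix $\mu>0$. By (D3), the configurations with $|a(\sigma)\cdot M|\ge\delta$ have Gibbs mass at most

$$e^{-\beta(\lambda-1)\delta^2N/2+C\varepsilon N+o(N)}.$$

The others have $D_0<\delta^2$, so $|\hat H-H_0|\le CN(\varepsilon+\delta)$ there. By (D4), those among them with some $|m^k_\rho|>\mu$ have mass at most $e^{-\mu^2N/3+C(\varepsilon+\delta)N}$. Choosing $\delta$ small, and then $\varepsilon$ smaller, we obtain the converse.

**Theorem 2.** *Assume (3), with $\ell$ as in the main text, and suppose $\Delta(\gamma/\lambda^2,\kappa/\lambda^4)=0$ for some $\lambda>1$. For every $T>0$ and $\mu>0$ there is $c>0$ such that, w.h.p.,*

$$\mathcal G\Big(\max_{\rho,k}|m_\rho^k|>\mu\Big)\le e^{-cN}.$$

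*Moreover, $A_N-N^{-1}\ln Z_0\to0$ in probability.*

Dividing $\omega$ by $\lambda$ replaces $(\gamma,\kappa)$ by $(\gamma/\lambda^2,\kappa/\lambda^4)$. Theorems 1 and 2 therefore yield the table in the main text. Its first and last rows use $f(Q)=Q/(2\gamma)$ when $\kappa=0$, and $f(Q)=Q^2/(4\kappa)$ when $\gamma=0$.

All the constants are positive and finite. Indeed, $q=1$ gives $\Delta>0$ when $\gamma+\kappa<1/(4\ell\ln2)$. The bounds $f(Q)\le Q/(2(\gamma+\kappa))$ and $I(q)\ge q^2/4$ give $\Delta=0$ when $\gamma+\kappa\ge2/\ell$. For $d=\ell=2$, the behaviour of $I$ at $0$ gives $\gamma_c(0)=1$.

At linear load we can also locate the boundary of the ergodic phase. We use the planting argument that links detection to the validity of the annealed formula; see for instance [18].

Let $K\sim\alpha N$ with $\alpha>0$, and let $T>\gamma$. By (C1), $Z_0/\mathbb EZ_0=L(G)$, where now $\theta=\gamma_N/(T-\gamma_N)$. This is the model (B1) with limiting parameters $\gamma'=(T-\gamma)/(\alpha\gamma)$ and $\kappa'=\alpha\gamma'^2$. Put $\Delta'=\Delta(\gamma',\kappa')$.

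- If $\gamma'\ge\gamma_c(\alpha)$, then $\Delta'=0$. The event $\{\ln L\ge-\delta N\}$ has probability at least $1-e^{-\delta N}$ under (B1). By (D1), its probability under pure noise is $e^{-o(N)}$. Remark 1 and Markov's inequality then give $\ln L(G)=o(N)$ in probability.
- If $\gamma'<\gamma_c(\alpha)$, then $\Delta'>0$. The event $E=\{\ln L\le N\Delta'/2\}$ has probability at most $e^{-cN}$ under (B1), by Remark 1 and the exponential concentration of $|u|^2/K$. This probability equals $\mathbb E[L(G)\mathbf 1_E]$. Since $E$ holds w.h.p. under pure noise, $L(G)\le e^{-cN/2}$ w.h.p.

Together with Theorem 2, this gives:

**Corollary.** *Let $K\sim\alpha N$ with $\alpha>0$, and let $T>\gamma>\gamma_c(\alpha)$. The pressure converges to the annealed value $\ell\ln2-\frac\alpha2[\ln(1-\beta\gamma)+\beta\gamma]$ if and only if $T\ge\gamma\,(1+\alpha\gamma_c(\alpha))$.*

This boundary meets the Nishimori line $T_*=\gamma(1+\alpha\gamma)$ exactly at the retrieval threshold.

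## Appendix E: Comparison with the replica symmetric formula

Take $d=\ell=2$, $\omega^2=K\sim\alpha N$ and $\beta=1/(\alpha+\alpha^3)$. Restoring the constant $E_N$, Theorem 1 gives the pressure in the normalization of [4]:

$$A=2\ln2+\frac\alpha2\ln(1+\alpha^{-2})+\max_q\big[f(q^2)-2I(q)\big].$$

The function $q\mapsto f(q^2)$ is convex. At $q=1$ it has value $\frac1{2\alpha}-\frac\alpha2\ln(1+\alpha^{-2})$ and slope $\beta$. Bounding it below by this tangent,

$$A-\frac1{2\alpha}\ge2\psi(\beta)-\beta+2\ln2=2\,\mathbb E\ln\big(1+e^{-2(\beta+\sqrt\beta z)}\big)\ge2\ln2\;\mathbb P(z<-\sqrt\beta).$$

The right side is $e^{-(1/2+o(1))/\alpha}$ as $\alpha\to0$.

Now consider the retrieval branch of Eqs. (11)–(15) of [4], on which both magnetizations tend to one as $\alpha\to0$. There the effective fields have mean $(1+o(1))/\alpha$ and variance $O(\alpha)$. Since $1-\tanh h\le2e^{-2h}$, the magnetizations and the visible overlaps are within $e^{-(2-o(1))/\alpha}$ of one. Substituting in Eq. (10) of [4] gives

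$$\Big|A^{\rm RS}-\frac1{2\alpha}\Big|\le e^{-(2-o(1))/\alpha}.$$

Hence $A>A^{\rm RS}$ on this branch for all small $\alpha>0$. The discrepancy does not come from replica symmetry breaking, since (4) has a single scalar order parameter. It comes from the noise of the retrieved tensor, whose variance $\gamma=\alpha$ exceeds the cross-talk variance $\kappa=\alpha^3$ at small load.
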